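# Integrality and normality of Raynaud's theta divisor beyond the generic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Theta$ be the theta divisor of the bundle of locally exact differentials on a curve of genus $g\ge 2$ in characteristic $p>0$. Tong proved that $\Theta$ is normal, hence integral, for the generic curve. We prove that $\Theta$ is integral for every curve that cannot be defined over a finite field, provided the curve is ordinary or its Jacobian has Picard number one. Thus, for given $g$ and $p$, it is integral for all but finitely many ordinary curves. We also prove that the ordinary curves with non-normal $\Theta$ have codimension at least $g-1$ in the moduli space, and we give a weaker bound for all curves.

## Introduction

The aim of this article is to find out how special a curve may be while its Raynaud theta divisor stays integral or normal. We first fix the setting. Let $X$ be a smooth projective connected curve of genus $g$ over an algebraically closed field $k$ of characteristic $p>0$. Let $F:X\to X_1$ be the relative Frobenius, and let $J$, $J_1$ be the two Jacobians. The bundle
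$$B=F_*\mathcal O_X/\mathcal O_{X_1}$$
has rank $p-1$ and Euler characteristic zero. Raynaud [R1] showed that the determinantal locus of those $L\in J_1$ with $H^0(B\otimes L)\ne0$ is a divisor $\Theta$.

For $p=2$ this is a classical theta divisor, so we assume $p$ odd throughout. For $g\ge2$, Tong [T, §3.2] proved that $\Theta$ is normal and integral when $X$ is generic. In characteristic $3$ he proved that it is always reduced, that it is integral in genus $2$, and that it can be non-normal in genus $4$. He asked whether it is always integral [T, §1.3]. His proof for the generic curve uses maximal monodromy and gives no bound on the exceptional curves. Ozman and Pries [OP] later studied the torsion points of $\Theta$ along the $p$-rank strata.

We bound both exceptional sets. First, *if $X$ has genus at least $2$, is not definable over a finite field, and is ordinary or has $\mathrm{NS}(J)\simeq\mathbf Z$, then $\Theta$ is integral* (Theorem 4.2.1). Tong's question therefore has a positive answer for all but finitely many ordinary curves of each genus. Second, *$\Theta$ is normal whenever $c(X)+a(X)\le g-2$* (Theorem 2.3.1). Here $a(X)=h^0(B)$, and $c(X)$ is the codimension of the closure of the moduli point of $X$ in the moduli space over $\overline{\mathbf F}_p$. Tong's theorem is the case $c=a=0$. We do not decide whether exceptions to integrality actually occur.

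Here is the content of the chapters.

Chapter 1 exploits Raynaud's "Dirac property" through the Fourier–Mukai transform, a tool already applied to $B$ in [T]. We show that the sections of $B\otimes L$ have no base point as $L$ runs over a component of $\Theta$. We also show that for an ordinary curve every component is proportional to the principal polarization.

Chapter 2 proves the normality theorem, without degeneration. Singular points of $\Theta$ give quadratic differentials, and these sweep out an isotropic subvariety of the cotangent bundle of the moduli space.

Chapter 3 excludes a decomposition of $\Theta$ into two proportional parts when the Jacobian has bad reduction. The reduction may be any stable curve whose graph has a cycle.

Chapter 4 treats the remaining case, that of everywhere good reduction over a complete curve. If $\lambda$ is the degree of the Hodge bundle, then $\Theta$ has degree $(p-1)\lambda$ along the zero section, whereas each of the two parts would have degree at least $p\lambda/2$.

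## 1. The bundle $B$ and the kernel of the Verschiebung

### 1.1. Recollections

In this chapter $g\ge1$. We write $\theta$ for the principal polarization of $J_1$, $\equiv$ for algebraic equivalence, and $C$ for the Cartier operator. Let $V=F^*:J_1\to J$ and $G=\ker V$. The group $G$ is étale exactly when $X$ is ordinary, and $\ker dV\simeq H^0(B)$.

The canonical connection $d$ on $F^*L$ embeds $B\otimes L=F_*F^*L/L$ in $F_*(\Omega_X\otimes F^*L)$. In a local coordinate $x$ and a trivialization of $L$, a rational section $f$ of $B\otimes L$ has an expansion $\sum_{p\nmid j}c_jx^j$. Its *order* is the least $j$ with $c_j\neq0$, namely $\operatorname{ord}(df)+1$. Regular sections have positive order, and a *simple pole* means order $-1$.

We use the following facts.

**(R1)** We have $\Theta\equiv(p-1)\theta$. For a family of stable curves, the determinant of cohomology of $B$ defines a relative Cartier divisor $\Theta$ on $\mathrm{Pic}^0$. On a singular fibre, $B$ is the direct image of the corresponding bundle on the normalization, and $\Theta$ is pulled back from the Jacobian of the normalization [T, §§1.1, 1.2.3].

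**(R2)** The pairing $\langle f,h\rangle=C(f\,dh)$ makes $B$ self-dual with values in $\Omega_{X_1}$. Hence $h^0(B\otimes L)=h^0(B\otimes L^{-1})$. A section $f$ of $B\otimes L$ lifts along a tangent vector $y\in H^1(\mathcal O_{X_1})$ if and only if $y$ annihilates $\langle f,h\rangle$ for all $h\in H^0(B\otimes L^{-1})$. The divisor $\Theta$ is smooth at $L$ if and only if $h^0(B\otimes L)=1$ and the generators satisfy $\langle f,h\rangle\ne0$. This form is then conormal to $\Theta$ ([La], [T, §2.2]).

**(R3)** (Dirac property, [R2, §1.1].) On $G$, an equation of $\Theta$ generates the annihilator of the ideal of the origin.

**(R4)** Let $L$ be a point of $G$ with values in a local $k$-algebra, and let $\chi$ generate $F^*L$. Then $\chi$ gives a section of $B\otimes L$, and $d\chi=\chi\,\omega_L$ for a regular form $\omega_L$. By Cartier descent, $L\mapsto\omega_L$ identifies $G$ with the subgroup scheme of $H^0(\Omega_X)$ where the $p$-curvature vanishes. This subgroup has equations of the form $x_i^p=\sum_j c_{ij}x_j$, so it lies in no hyperplane. If $\Theta$ is smooth at a nonzero $\tau\in G(k)$, its conormal there is $\langle\chi^{-1},\chi\rangle=C\omega_\tau$ [T, §2.3].

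### 1.2. A complement to the Dirac property

Put $A=J^\vee$ and $A_1=J_1^\vee$. The dual of $V$ is the Frobenius $F:A\to A_1$, so the Fourier–Mukai transform changes $V^*$ into $F_*$ [Mk, (3.4)]. Fix a line bundle $N$ on $J$ in the principal class. The transform of $N\to N|_0$ is an inclusion $\mathcal O_A(-Y)\to\mathcal O_A$, where $Y$ is a classical theta divisor. The divisor $Y$ is integral, and no nonzero invariant vector field is everywhere tangent to it.

Let $\Delta\equiv(p-1)\theta$ be effective. Write $\mathcal O(\Delta)=V^*N\otimes N_1^{-1}$. Then $N_1$ is principal, and its transform is $M^{-1}$ with $M\equiv Y_1$, the Frobenius twist of $Y$. The maps $N_1\to V^*N\to V^*N|_G\simeq\mathcal O_G$ become
$$M^{-1}\to F_*\mathcal O_A(-Y)\to F_*\mathcal O_A .$$
Thus $\Delta$ corresponds to a nonzero section $U$ of $F^*M$ that vanishes on $Y$.

**Lemma 1.2.1.** *Let $H\neq G$ be a subgroup scheme of $G$, with ideal $I_H$. The effective divisors $\Delta\equiv(p-1)\theta$ whose equation on $G$ is killed by $I_H$ lie in finitely many linear equivalence classes. For $H=0$ the only such divisor is $\Theta$, and it has $M=\mathcal O(Y_1)$.*

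*Proof.* Dualize $J_1\to J_1/H\to J$ to factor $F$ as $A\xrightarrow{F'}A'\xrightarrow{F''}A_1$. The inclusion $F''_*\mathcal O_{A'}\subset F_*\mathcal O_A$ is the transform of a map $\mathcal O_H\to\mathcal O_G$. This map is injective, since the transform is exact and faithful on sheaves of finite length. Its image is $\operatorname{Ann}(I_H)$, which has the same length because $G$ is Gorenstein. The hypothesis therefore says that $U$ comes from $A'$.

Choose a nonzero invariant vector field $\partial$ killed by $dF'$. In a local trivialization of $M$ we have $\partial U=0$. Since $\partial$ is generically transverse to $Y$, the multiplicity of $Y$ in $\operatorname{div}U$ is a positive multiple of $p$. As $\operatorname{div}U\equiv pY$, we get $\operatorname{div}U=pY$. Hence $F^*M\simeq\mathcal O(pY)$, which leaves finitely many $M$.

If $H=0$, then $U$ comes from a section of $M$ with divisor $Y_1$. This determines $\Delta$, and (R3) gives $\Delta=\Theta$. ∎

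### 1.3. Absence of base points

**Proposition 1.3.1.** *Let $P\in X$. The $L\in J_1$ for which $B\otimes L$ has a nonzero section with $df(P)=0$ form a closed set of codimension at least $2$.*

*Proof.* Choose an effective divisor $E$ of large degree on $X_1$, disjoint from $F(P)$. Locally on $J_1$, the map
$$H^0(B\otimes L(E))\to H^0(B\otimes L(E)|_E)$$
is a square matrix $u$ with rows $u_i$. Its kernel computes $H^0(B\otimes L)$ after any base change. The map $f\mapsto df(P)$ is one more row $\varepsilon$. Cramer's rule gives $\det(u)\,\varepsilon=\sum m_iu_i$, where the $m_i$ are the other maximal minors of the enlarged matrix.

Suppose the set in question contains a prime divisor $D$, with local equation $\phi$. Then $\phi$ divides $\det u$ and all the $m_i$. The equation $r=\det(u)/\phi$ of $\Theta-D$ therefore satisfies
$$r\varepsilon=\sum(m_i/\phi)\,u_i .$$
Apply this over $G$ to the section $\chi$ of (R4). We obtain $rx=0$ in $\mathcal O_G$, where $x:L\mapsto\omega_L(P)$ is a nonzero homomorphism $G\to\mathbf G_a$.

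Lemma 1.2.1, with $H=\ker x$, now applies to $\Theta-D+T_y^*D$ for every translation $T_y$. These divisors fill infinitely many linear equivalence classes, because $D\not\equiv0$. This is a contradiction. ∎

**Corollary 1.3.2.** *Fix $P\in X$, and let $L$ be general in a component of $\Theta$. Then $H^0(B\otimes L)$ is a line, whose generator has order $1$ at $P$. No rational section has a simple pole at $P$ as its only pole.*

*Proof.* The first assertion is the proposition. Applying it to $L^{-1}$ gives $h\in H^0(B\otimes L^{-1})$ of order $1$ at $P$. A section $f$ as in the second assertion would give a form $\langle f,h\rangle$ with exactly one nonzero residue. ∎

### 1.4. The classes of the components in the ordinary case

**Proposition 1.4.1.** *If $X$ is ordinary and $0\le D\le\Theta$, then $D\equiv m\theta$ for an integer $m$.*

*Proof.* Identify the invariant forms on $A$ with $H^0(\Omega_X)$, and those on $A_1$ and on $J_1$ with $H^0(\Omega_{X_1})$. Let $\phi_D:J_1\to A_1$ be the homomorphism defined by $D$. The transpose $\psi$ of $d\phi_D$ is an endomorphism of $H^0(\Omega_{X_1})$. We first show that $\psi$ is scalar.

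Let $s'$, $s''$ be equations of $D$ and $\Theta-D$. For $y\in\operatorname{Lie}J_1$, apply the construction of §1.2 over $k[\epsilon]/(\epsilon^2)$ to $T_{\epsilon y}^*D+(\Theta-D)$. The bundle $M=\mathcal O(Y_1)$ is replaced by its translate by $\epsilon z$, with $z=\pm d\phi_D(y)$.

Since $G$ is reduced, $F_*\mathcal O_A=\bigoplus_{\tau\in G}\mathcal P_\tau$, where $\mathcal P_\tau$ is the line bundle on $A_1$ defined by $\tau$. Accordingly $U=\sum U_\tau$, where $U_\tau$ is the transform of evaluation at $\tau$. By (R3), the deformed equation is a unit at $0$ and has the value $\epsilon\,(s''ds')_\tau(y)$ at $\tau\ne0$. Hence
$$U_0=\text{unit}\cdot F^*T_{\epsilon z}^*\vartheta_1,\qquad U_\tau=\epsilon\,(s''ds')_\tau(y)\,\sigma_\tau\quad(\tau\ne0).$$
Here $\vartheta_1$ is an equation of $Y_1$, and $\sigma_\tau$ is a section of $M\otimes\mathcal P_\tau$ independent of $y$. In a local trivialization of $M$, the section $\sigma_\tau$ is a function on $A$ with $d\sigma_\tau=-\sigma_\tau\omega_\tau$.

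The covector $(s''ds')_\tau$ is either zero or equal to $d(s's'')_\tau$. By (R4) it is a multiple of $C\omega_\tau$. The vanishing of $U$ on $Y$ for all $y$ therefore gives constants $c_\tau$ with
$$F^*\bigl(\psi(d\vartheta_1)\bigr)=\sum_{\tau\neq0}c_\tau\,\sigma_\tau\otimes C\omega_\tau\quad\text{in }\mathcal O_Y\otimes H^0(\Omega_{X_1}).$$

Choose a basis $\eta_i$ of $H^0(\Omega_X)$. By ordinarity the $C\eta_i$ also form a basis, so we may write $\psi(d\vartheta_1)=\sum h_i\,C\eta_i$. The identity becomes
$$\sum F^*(h_i)\,\eta_i=-d\Bigl(\sum c_\tau\sigma_\tau\Bigr)\quad\text{along }Y .$$
Pull these forms back to the smooth locus of $Y$ and apply the Cartier operator. We find that $\psi(d\vartheta_1)$ pulls back to zero on $Y_1$. Thus every conormal line of $Y_1$ is an eigenline of $\psi$. These lines lie in a single eigenspace because $Y_1$ is irreducible, and they span $H^0(\Omega_{X_1})$. So $\psi$ is scalar.

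This also applies to $D=\Theta$. Hence $\alpha=\phi_\theta^{-1}\phi_D$ is scalar on $\operatorname{Lie}J_1$, and it acts on $J_1[p]^0\simeq\mu_p^g$ by an integer $m$ with $0\le m\le p-1$. Since $\alpha$ is symmetric for the Rosati involution, it acts by $m$ on the dual étale part too. Therefore $\alpha=m+p\beta$ with $\beta$ a symmetric endomorphism.

Both $D$ and $\Theta-D$ are nef, so the eigenvalues of $\alpha$ lie in $[0,p-1]$. The characteristic polynomial of $\beta$ is thus monic and integral with all roots in $(-1,1)$. Its roots are therefore zero, and positivity of the Rosati involution gives $\beta=0$. ∎

## 2. Differential study of the singular locus

From now on $g\ge2$. Put $k_0=\overline{\mathbf F}_p$, and let $\mathcal M/k_0$ be a fine moduli space of curves of genus $g$ with level structure prime to $p$.

### 2.1. The cotangent bundle of the moduli space

The space $T^*\mathcal M$ classifies pairs $(X,q)$ with $q\in H^0(\Omega_X^{\otimes2})$. Let $\varpi$ be its tautological $1$-form, so that $d\varpi$ is symplectic. Bounding a critical locus by isotropy is classical in characteristic zero. The following refinement compensates for inseparability at the zeros of $q$.

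**Lemma 2.1.1.** *Let $K/k_0$ be finitely generated, and let $(X,q)\in T^*\mathcal M(K)$ with $q\ne0$. Suppose that the zeros $x_i$ of $q$ are $K$-rational, and that $b$ of them have order divisible by $p$. If $\varpi$ pulls back to zero in $\Omega_{K/k_0}$, then the image $I$ of $\operatorname{Der}(K/k_0)$ in the tangent space at $(X,q)$ has dimension at most $3g-3-b$.*

*Proof.* The subspace $I$ is isotropic. It suffices to find a nondegenerate subspace of dimension $2b$ orthogonal to it.

Choose formal coordinates $z_i$ at the $x_i$, and put $X^\circ=X-\{x_i\}$. A first-order deformation $w$ of $(X,q,x_i,z_i)$ is given by meromorphic vector fields $\xi_i$ and regular quadratic differentials $\dot q_i$ on the formal discs. The only condition is that the $\dot q_i-\mathscr L_{\xi_i}q$ come from one quadratic differential on $X^\circ$, where $\mathscr L$ is the Lie derivative. We have $\varpi(w)=\sum\operatorname{Res}(\xi_iq)$ and
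$$d\varpi(w,w')=\sum_i\operatorname{Res}\bigl([\xi_i,\xi_i']\,q+\xi_i'\dot q_i-\xi_i\dot q_i'\bigr).\tag{1}$$

To check (1), extend $w,w'$ to a deformation over $K[[t,t']]$. Lift $\partial_t,\partial_{t'}$ to vector fields on $X^\circ$ that read $\partial_t-\xi_i$ and $\partial_{t'}-\xi'_i$ on the discs. Their bracket $-\partial_t\xi_i'+\partial_{t'}\xi_i+[\xi_i,\xi_i']$ is vertical and regular on $X^\circ$, so its product with $q$ has total residue zero. Substituting this in $\partial_t\varpi(w')-\partial_{t'}\varpi(w)$ gives (1).

Let $\zeta$ be a meromorphic vector field on the $i$-th disc with $\mathscr L_\zeta q$ regular. Let $w_\zeta$ be the deformation given by $(\zeta,\mathscr L_\zeta q)$ on that disc and by zero on the others. The form $\mathscr L_\zeta(\xi_iq)$ has no residue, so (1) gives
$$d\varpi(w,w_\zeta)=\operatorname{Res}(\zeta\dot q_i).$$

Suppose $q=(cz^n+\cdots)\,dz^2$ at $x_i$, with $c\neq0$ and $p\mid n$. Take $\zeta=z^{-1}\partial_z$ and $\zeta'=z^{1-n}\partial_z$. Both Lie derivatives of $q$ are regular, and
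$$d\varpi(w_{\zeta'},w_\zeta)=(2-n)c\neq0 .$$
Vectors attached to different zeros are orthogonal, so we obtain a nondegenerate subspace of dimension $2b$. A derivation of $K$ acts on the coefficients of $q$, so its $\dot q_i$ has order at least $n$. It is therefore orthogonal to $w_\zeta$ and $w_{\zeta'}$. ∎

### 2.2. Orthogonal pairs of sections

**Lemma 2.2.1.** *Let $X$, $L$, $f\in H^0(B\otimes L)$ and $h\in H^0(B\otimes L^{-1})$ be defined over a field $K$. Suppose that $\langle f,h\rangle=0$, or that $L$ is trivial. Then the Kodaira–Spencer class of every derivation $\partial$ of $K$ annihilates $df\,dh\in H^0(\Omega_X^{\otimes2})$.*

*Proof.* On an affine cover, extend $\partial$ to derivations $\partial_i$ of $\mathcal O_X$, and put $\xi_{ij}=\partial_i-\partial_j$. The $\partial_i$ preserve $\mathcal O_{X_1}=K\cdot\mathcal O_X^p$ and agree on it. In particular they act on $B$. If $f_i=g_{ij}f_j$ are the local expressions of $f$, then
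$$\partial_if_i-g_{ij}\partial_jf_j=\xi_{ij}(f_i)+\frac{\partial g_{ij}}{g_{ij}}f_i .$$
Pairing with $h$ shows that
$$C(\xi_{ij}\cdot df\,dh)+\frac{\partial g_{ij}}{g_{ij}}\langle f,h\rangle$$
is a coboundary. The second term vanishes under either hypothesis, taking $g_{ij}=1$ when $L$ is trivial. Finally, $C:H^1(\Omega_X)\to H^1(\Omega_{X_1})$ is an isomorphism. ∎

### 2.3. The normality theorem

**Theorem 2.3.1.** *If $c(X)+a(X)\le g-2$, then $\Theta$ is normal, hence integral.*

*Proof.* An ample divisor is connected, so only normality is at issue. If it fails, Serre's criterion gives an irreducible $Z\subset\operatorname{Sing}\Theta$ of dimension $g-2$. Let $L$ be its geometric generic point, and put $r=h^0(B\otimes L)$.

There are nonzero sections $f,h$ with $\langle f,h\rangle=0$. For $r=1$ this is (R2). For $r\geq2$, note that $h^0$ is generically constant on $Z$, so all sections lift along $T_LZ$. By (R2), the pairing then takes values in the two-dimensional conormal space of $Z$. Two bilinear equations on $\mathbf P^{r-1}\times\mathbf P^{r-1}$ always have a common zero.

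Multiply $f$ by a new indeterminate and put $q=df\,dh$. Let $K$ be the field generated over $k_0$ by the point $(X,q)$, the zeros of $q$, and the point $L$. Since $Kk$ has transcendence degree $g-1$ over $k$,
$$\dim\operatorname{Der}(K/k_0)=\operatorname{trdeg}(K/k_0)\ge(3g-3-c(X))+(g-1).\tag{2}$$
The divisor of $df$ is supported on the zeros of $q$, so it is defined over $K$. After rescaling $f$ and $h$ inversely, both are defined over $K$. By Lemmas 2.2.1 and 2.1.1, the image of $\operatorname{Der}(K/k_0)$ in the tangent space of $T^*\mathcal M$ has dimension at most $3g-3-b$.

A derivation in the kernel fixes $(X,q)$. It also fixes the zeros of order prime to $p$, which are separable over the field of $(X,q)$. Fixing the other zeros imposes at most $b$ linear conditions. A derivation that fixes them all fixes the point $V(L)=\mathcal O(\operatorname{div}df)\otimes\Omega_X^{-1}$. It is then determined by its value on $L$, which lies in $\ker dV$. The kernel thus has dimension at most $b+a(X)$, and
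$$\dim\operatorname{Der}(K/k_0)\le3g-3+a(X).$$
Comparing with (2) gives $c(X)+a(X)\ge g-1$. ∎

**Corollary 2.3.2.** *The curves with non-normal $\Theta$ have codimension at least $g-1$ in the ordinary locus of $\mathcal M$, and at least $(2g-3)/3$ in $\mathcal M$. For the general hyperelliptic curve, $\Theta$ is normal.*

*Proof.* Let $X$ be the generic point of a component of the non-normal locus, with invariants $c$ and $a$. Then $c+a\ge g-1$, which proves the first bound. If $a\ge1$, the products $df\,dh$ with $f,h\in H^0(B)$ span a space of dimension at least $2a-1$. By Lemma 2.2.1 they are conormal to the component. So $c\ge2a-1$, whence $3c\ge2g-3$.

The generic hyperelliptic curve has $c=g-2$ and is ordinary [GlP]. ∎

**Remark 2.3.3.** The bound $g-1$ is attained for $g=2$. The ordinary curves whose $\Theta$ contains a point of order $2$ have codimension one [OP, Theorem 1.2], and $\Theta$ is singular at such a point [T, §2.2].

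## 3. Study of $\Theta$ at a place of bad reduction

A *proportional decomposition* is an equality $\Theta=D'+D''$ of effective divisors with $D'\equiv m'\theta$, $D''\equiv m''\theta$ and $m',m''\ge1$.

In this chapter $R=k[[\pi]]$ has fraction field $K$, and $\mathcal X/R$ is a stable curve with smooth generic fibre $X$. We assume that the dual graph $\Gamma$ of the special fibre contains a cycle, meaning a simple closed path or a loop. Finite extensions of $K$ are made freely. For a vertex $v$, let $X_v$ be the normalized component, with bundle $B_v$ and divisor $\Theta_v$. The latter is empty when $X_v$ is rational.

### 3.1. The case of a component of positive genus

**Proposition 3.1.1.** *If some $X_v$ has positive genus, then $\Theta$ has no proportional decomposition.*

*Proof.* Suppose one exists. Choose an oriented cycle $\gamma$ and a path $v_0,\dots,v_n$ from a vertex of positive genus to $\gamma$, with $n\geq 0$ minimal among all such choices. For $v\in\gamma$, let $P_v,Q_v\in X_v$ be the points where $\gamma$ leaves and enters.

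*Step 1: a twisted model of $B$.* At a node of $\gamma$ the completed local ring is $R[[x,y]]/(xy-t)$, with $x$ a coordinate at $P_v$ and $y$ a coordinate at the next point $Q_w$. The corresponding ring of $\mathcal X_1$ has coordinates $x_1=x^p$ and $y_1=y^p$, and
$$B=\bigoplus_{i=1}^{p-1}(x^i,y^{p-i})=\bigoplus_{i=1}^{p-1}x^{i-p}(x_1,t^{p-i}).$$

Let $\mathcal L$ be the ideal sheaf on $\mathcal X_1$ of the sections $(x_1,y_1)=(t^{p-1},t)$, one through each node of $\gamma$. At such a node $\mathcal L\simeq(x_1,t)$. The reflexive hull $\mathcal B$ of $B\otimes\mathcal L$ is flat over $R$, and at the node it is $\bigoplus(x^i,ty^{p-i})$.

Trivialize $\mathcal L$ by $1$ on the $x$-branch and by $t$ on the $y$-branch. This defines line bundles $L_v$ on the curves $X_{v,1}$. Reduction to the two branches sends
$$x\mapsto(x,1/y),\qquad x^j\mapsto(x^j,0)\ \ (j\ge2),\qquad ty^j\mapsto(0,y^j).$$
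A section of the special fibre $\mathcal B_0$ is therefore a family of rational sections $f_v$ of $B_v\otimes L_v$ satisfying two conditions:

- the $f_v$ are regular, except for at most simple poles at the $Q_v$;
- at each node of $\gamma$, the coefficient of $x$ at $P_v$ equals that of $1/y$ at $Q_w$.

After twisting $\mathcal L$ by sections through smooth points, all $L_v$ have degree $0$. Then $\chi(\mathcal B_0)=0$, so $\deg\mathcal L_K=0$. The determinant of cohomology of $\mathcal B$ gives an equation $s$ on $\mathcal J=\mathrm{Pic}^0(\mathcal X_1/R)$, and on the generic fibre $s$ defines a translate of $\Theta$. Moving in the special fibre $\mathcal J_0$ changes the $L_v$ and multiplies the matching conditions by gluing constants.

*Step 2: the special fibre of the divisor.* Consider the open set where no $L_v$ lies in $\Theta_v$. There the polar coefficient at $Q_v$ may be chosen freely and determines $f_v$, hence the polar coefficient at the next vertex. Going once round $\gamma$ multiplies it by a function $\rho$, which is a product of one factor for each vertex of $\gamma$. On this open set, $s\bmod\pi$ is a unit times $1-\rho$.

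No factor of $\rho$ vanishes identically. For rational $X_v$, this holds because a function of degree one is unramified. Otherwise, take $L_v$ general in a component of $\Theta_v$. By Corollary 1.3.2, no nonzero section has order $\ge-1$ at $Q_v$, order $\ge2$ at $P_v$, and no other pole. By semicontinuity the same is true for general $L_v$.

The function $\rho$ is homogeneous of primitive weight $\pm\gamma$ under the torus of $\mathcal J_0$. So $\{\rho=1\}$ is integral. Let $\Sigma$ be its closure.

Now let $v\in\gamma$, take $L_v$ general in a component of $\Theta_v$, and take the other bundles general. In any section of $\mathcal B_0$, the term $f_v$ has no pole, by Corollary 1.3.2. Going backwards round $\gamma$ gives $df_v(P_v)=0$. Hence $f_v=0$, and the whole section is zero.

It follows that $\operatorname{div}s=\mathcal D'+\mathcal D''$, the sum of the closures of the translates of $D'$ and $D''$. Its special fibre consists of $\Sigma$, with multiplicity one, and of inverse images of components of $\Theta_v$ with $v\notin\gamma$. We may assume $\Sigma\not\subset\mathcal D''$.

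The group $\mathrm{Pic}(\mathcal J_0)$ is a quotient of $\mathrm{Pic}(\prod J_{v,1})$ by algebraically trivial classes. So there is a homomorphism
$$\mathrm{Pic}(\mathcal J_K)=\mathrm{Pic}(\mathcal J)\to\mathrm{NS}\bigl(\textstyle\prod J_{v,1}\bigr).$$
It commutes with $[-1]^*$, and hence kills algebraically trivial classes. By (R1) it sends $\Theta$ to $\sum\Theta_v$. The image of $D''$ is therefore nonzero on the factor $v_0$. Thus $\mathcal D''$ contains the inverse image of a component $W$ of $\Theta_{v_0}$. In particular $n\ge1$.

*Step 3: the equation at a crossing.* By minimality of $n$, the vertices $v_1,\dots,v_n$ and those of $\gamma$ are rational, and all edges at $v_0,\dots,v_{n-1}$ are separating. In particular $\rho$ is a unit on $\mathcal J_0$, and $\Sigma$ is smooth and surjects onto $\prod J_{v,1}$.

Put $Z_0=X_{v_0}$. Let $Z_1$ be the subcurve containing $\gamma$ that is cut off by the last edge of the path. Let $N_i\in Z_i$ be the point where the path is attached. Choose distinct smooth points $S_0,T_0$ on $X_{v_0}$ and $S_1,T_1$ on $X_{v_n}$, and lift them to sections. Then choose $\xi\in\Sigma(k)$ with $L_{v_0}$ general in $W$ and $L_v\notin\Theta_v$ for $v\ne v_0$. At $\xi$ the following holds, where "pole" now means a pole as a section of $\mathcal B_0$.

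$(*)$ *The sections of $\mathcal B_0$ on $Z_i$ form a line, whose generator has order $1$ at $N_i,S_i,T_i$. No rational section on $Z_i$ has a simple pole at one of these points as its only pole.*

For $Z_0$ this is Corollary 1.3.2. On $Z_1$ the generator is given by functions of degree one on the components of $\gamma$. A further simple pole on $X_{v_n}$ would add a nonzero term to the coefficient of $x$ at $P_{v_n}$, which is incompatible with $\rho=1$.

Let $\mathcal B^+\supset\mathcal B$ allow simple poles along $S_0$ and $S_1$. By $(*)$ it has $h^0=2$ and $h^1=0$ at $\xi$. Over $\mathcal O=\mathcal O_{\mathcal J,\xi}$ its sections thus form a free module of rank two, compatibly with base change. Let $e_0,e_1$ be the basis dual to the functionals $df(T_0),df(T_1)$, and let $m_{ij}$ be the polar coefficient of $e_j$ at $S_i$. Up to a unit,
$$s=m_{00}m_{11}-m_{01}m_{10}.$$
Modulo $\pi$ this matrix is diagonal, and $m_{11}$ is an equation of $\Sigma$.

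We claim that $m_{01}$ and $m_{10}$ are invertible in $\mathcal O[1/\pi]$. Granting this, $s$ is a unit times a power of $\pi$ in $\mathcal O/(m_{11})$, which is a regular local ring in which $\pi$ is prime. An equation of $\mathcal D''$ is a non-unit dividing $s$, so it lies in $(m_{11},\pi)$. This says $\Sigma\subset\mathcal D''$, a contradiction.

*Step 4: proof of the claim.* We compare orders along the path, as in the theory of limit linear series [EH]. Suppose $m_{ij}$ is not invertible in $\mathcal O[1/\pi]$, with $i\ne j$. After extending $R$, it vanishes at an $R$-point through $\xi$. There $f=e_j$ is a nonzero section with no pole at $S_i$, with $df(T_i)=0$, and with at most a simple pole at $S_j$.

For each $v$, scale $f$ so that its reduction $f_v$ on $X_v$ is defined and nonzero. At a node outside $\gamma$, the orders of the two reductions have sum $\ge0$. Indeed, write $f=\sum c_lx^l$ on the corresponding annulus. One order is the least index $l_0$ maximizing $|c_l|$. The other is minus the greatest index maximizing $|c_lt^l|$, and that index is at most $l_0$.

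We can also scale $f$ to have a nonzero reduction on a whole subcurve attached by one node. By reflexivity, this reduction is a section of $\mathcal B_0^+$ away from that node. A side branch at one of $v_0,\dots,v_{n-1}$ carries no nonzero regular section, so the reduction on it has a pole at its node. Consequently $f_{v_0},\dots,f_{v_{n-1}}$ are regular at all nodes off the path.

For $0<l<n$ the form $df_{v_l}$ has degree $-2$, so the two orders of $f_{v_l}$ on the path have sum $\le0$. Combining these inequalities gives $o_0+o_1\ge0$, where $o_0$ and $o_1$ are the orders at $N_0$ and $N_1$.

Now apply $(*)$ to the reductions on $Z_i$ and $Z_j$. On $Z_i$, a reduction with at most a simple pole at $N_i$ would be a generator, contrary to $df(T_i)=0$. So $o_i\le-2$. On $Z_j$, the reduction either has a pole at $N_j$ or is a generator. So $o_j\le1$. This contradicts $o_0+o_1\geq0$. ∎

### 3.2. The totally degenerate case

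Suppose now that all $X_v$ are rational. We recall the uniformization ([GvP, Ch. VI], [FvP, Ch. 6]). Put $\Lambda=H_1(\Gamma,\mathbf Z)$ and $\mathbf T=\operatorname{Hom}(\Lambda,\mathbf G_m)$. Then $J^{\rm an}=\mathbf T/q(\Lambda)$, where $q(m)=q(m,\cdot)$ for a symmetric bimultiplicative form satisfying
$$\operatorname{val}q(m,n)=\sum_e\ell_em_en_e,\qquad \ell_e>0 .$$
The sum runs over the edges of $\Gamma$.

Choose an even function $Q$ with $Q(m+n)=Q(m)Q(n)q(m,n)$. The series $\vartheta=\sum Q(n)u^n$ defines a classical theta divisor. We have $J_1^{\rm an}=\mathbf T/q(p\Lambda)$ and $G=q(\Lambda)/q(p\Lambda)$. An effective divisor of class $m'\theta$ on $J_1$ is defined by an entire Laurent series $s'$ with $s'(q(pn)u)=\text{const}\cdot u^{-m'n}s'(u)$.

We write $[u^n]$ for the coefficient of $u^n$. The following series is a theta series of the root lattice $A_{p-1}$. Its value at the origin is the lift of the Hasse invariant used in [BN].

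**Lemma 3.2.1.** *An equation of $\Theta$ is*
$$s=\sum_{n_1+\dots+n_p=0}Q(n_1)\cdots Q(n_p)\,u^{n_p}=\sum_na_nu^n,\qquad a_n=Q(n)\,[u^n]\vartheta^{p-1}.$$
*For $m\notin p\Lambda$, its logarithmic gradient at $u_m=q(-m)$ is $-Q(m)^{-1}c_m\,m\in\Lambda\otimes K$. Here $c_m$ is the sum of $\prod Q(n_i)$ over the solutions of $n_1+\dots+n_p=m$, taken up to cyclic permutation.*

*Proof.* Shifting $(n_i)$ by $(m,\dots,m,(1-p)m)$ gives
$$s(q(pm)u)=Q(m)^{-p(p-1)}u^{-(p-1)m}s(u).$$
So $s$ has class $(p-1)\theta$. Moreover $s(u_m)=Q(m)^{-1}[u^m]\vartheta^p$, which is $1$ for $m=0$ and vanishes for $m\notin p\Lambda$. By Lemma 1.2.1, $\operatorname{div}s=\Theta$.

The gradient is $Q(m)^{-1}\sum_{n_1+\dots+n_p=m}(m-n_p)\prod Q(n_i)$. Cyclic permutations act freely, and each orbit contributes $-m\prod Q(n_i)$ to the sum. ∎

**Proposition 3.2.2.** *If all $X_v$ are rational, then $\Theta$ has no proportional decomposition.*

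*Proof.* Suppose $s=s's''$ gives one. We use Ostrowski's method of Newton polytopes. For a linear form $w$ on $\Lambda$, the *initial form* of $s$ is the reduction of the terms minimizing $\operatorname{val}a_n-w(n)$. Call its Newton polytope a *cell*. Initial forms are multiplicative. So each cell is the Minkowski sum of a cell of $s'$ and a cell of $s''$, compatibly with faces. In particular, a one-dimensional cell of lattice length one *belongs* to exactly one of the two factors.

By Lemma 3.2.1,
$$\operatorname{val}a_n\ge\sum_e\ell_e\,\frac{n_e^2+|n_e|}2 .$$
The terms reaching this bound come from decompositions $n=n_1+\dots+n_{p-1}$ with all $n_{i,e}\in\{0,\operatorname{sgn}n_e\}$. Call $n$ *sharp* if equality holds for $a_n$. A *box* is a set $\{n:n_e\in I_e\text{ for all }e\}$, where each $I_e$ consists of one integer or two consecutive integers. By strict convexity of the bound, the sharp points of a box, if there are any, are the exponents of an initial form.

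Let $\gamma$ be a cycle. The points $j\gamma$ with $|j|\le p-1$ are sharp, since $\binom{p-1}{|j|}\neq0$ in $k$. The segments joining consecutive ones are cells. Translation by a period shifts the cells of $s,s',s''$ by $(p-1)\gamma$, $m'\gamma$, $m''\gamma$ respectively. So among any $p-1$ consecutive segments, exactly $m'$ belong to $s'$. We reach a contradiction by finding $p-1$ consecutive segments that belong to the same factor.

*Case 1: two distinct cycles share an edge.* Then $\Gamma$ contains two vertices joined by three internally disjoint paths. Let $\gamma$ and $\gamma'$ go out along the first path and return along the second and third respectively. For $i,j\ge0$ with $i+j\le p-1$, the point $j\gamma+i\gamma'$ is sharp, because the multinomial coefficient $\binom{p-1}{i,\,j,\,p-1-i-j}$ is nonzero. The triangles
$$\{(j-1)\gamma,\ j\gamma,\ (j-1)\gamma+\gamma'\}\quad(1\le j\le p-1),$$
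$$\{j\gamma,\ (j-1)\gamma+\gamma',\ j\gamma+\gamma'\}\quad(1\le j\le p-2)$$
are boxes, hence cells. Each is indecomposable as a lattice polytope, so its three sides belong to one factor. They form a strip joined along sides, and this strip contains all the segments from $0$ to $(p-1)\gamma$. This is the desired contradiction.

*Case 2: the cycles are pairwise edge-disjoint.* They then form a basis $\gamma_1,\dots,\gamma_g$ of $\Lambda$. Put $Q_i=Q(\gamma_i)$, and $\kappa_{il}=q(\gamma_i,\gamma_l)$ for $i\ne l$. The $\kappa_{il}$ are units. They are not all $1$, since otherwise $\vartheta$ would factor. Number the cycles so that $|\kappa_{12}-1|$ is maximal, and write $\gamma=\gamma_1$, $\gamma'=\gamma_2$, $\kappa=\kappa_{12}$.

For $0\le j\le p-1$, the coefficient of $x^jy$ in $(1+x+y+\kappa xy)^{p-1}$ is $(-1)^{j+1}(j+1-j\kappa)$. Hence, for $1\le j\le p-1$, the box $\{j-1,j\}\gamma+\{0,1\}\gamma'$ has the following initial form, up to a monomial:
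$$(1-r_{j-1}y)-x(1-r_jy),\qquad r_j=\bar\kappa^{\,j}(j+1-j\bar\kappa).\tag{3}$$
Here $x=Q_1^{2j}u^\gamma$ and $y=Q_2^2u^{\gamma'}$. We show that one of $s',s''$ contributes only a monomial to (3).

If $\bar\kappa\ne1$, then (3) is irreducible, because $r_{j-1}-r_j=j\bar\kappa^{\,j-1}(1-\bar\kappa)^2\ne0$.

If $\bar\kappa=1$, then (3) is $(1-x)(1-y)$. Suppose that $s'$ and $s''$ each contribute one of these factors, and put $m=j\gamma+\gamma'$. The point $u_m$ has the valuation that selects (3), and it reduces to $x=y=1$. One of $s',s''$ vanishes at $u_m$, and its logarithmic gradient there reduces, after scaling, to $\gamma$ or $\gamma'$. That gradient is not proportional to $m$. Lemma 3.2.1 therefore forces $c_m=0$.

On the other hand $c_m=[u^m]\,\vartheta^{p-1}\partial\vartheta$, where $\partial$ is the logarithmic derivation in the variable $u^{\gamma'}$. Expand $c_m$ as a power series in the $Q_i$, with coefficients in $\mathbf F_p[\kappa_{il}^{\pm1}]$. It is divisible by $Q_1^jQ_2$, and this monomial has coefficient $(-1)^j(1-\kappa)$. Every coefficient vanishes when all $\kappa_{il}$ are set equal to $1$, for then $\vartheta$ factors and its first factor occurs to the power $p$. So every coefficient has absolute value at most $|1-\kappa|$. Hence $|c_m|=|Q_1^jQ_2(1-\kappa)|\ne0$, which excludes the supposition.

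Thus all sides of the cell of (3) belong to one factor. Consecutive cells share the side $[j\gamma,j\gamma+\gamma']$ whenever $r_j\ne0$, and $r_0=1$. If $r_1,\dots,r_{p-2}$ are all nonzero, we are done.

Otherwise $\bar\kappa=(j_0+1)/j_0$ for a unique $j_0$ with $1\le j_0\le p-2$. The segments from $0$ to $j_0\gamma$ then belong to the same factor as $[0,\gamma']$. Replacing $\gamma$ by $-\gamma$ replaces $\kappa$ by $\kappa^{-1}$ and $j_0$ by $p-1-j_0$. So the $p-1$ segments from $-(p-1-j_0)\gamma$ to $j_0\gamma$ all belong to that factor. ∎

## 4. Integrality of the theta divisor

### 4.1. Divisors on an abelian scheme over a complete curve

The next lemma combines Moret-Bailly's key formula [MB] with the irreducibility of the theta representation, as in Bost's semistability argument [Bo].

**Lemma 4.1.1.** *Let $T$ be a smooth projective connected curve and $\varphi:\mathcal A\to T$ an abelian scheme of relative dimension $g$. Put $\lambda=\deg0^*\Omega^g_{\mathcal A/T}$. Let $\mathcal D$ be an effective, relatively ample divisor, and suppose that $d=h^0(\mathcal O(\mathcal D_t))$ is prime to $p$. Then $\deg0^*\mathcal O(\mathcal D)\ge\lambda/2$.*

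*Proof.* We may make finite base changes. We can then write $\mathcal O(\mathcal D)=T_y^*\mathcal L\otimes\varphi^*\mathcal N$, where $y$ is a section and $\mathcal L$ is symmetric and trivial along the zero section. For any section $x$, the number $\deg x^*\mathcal L$ is its canonical height. It is nonnegative, and it vanishes when $x$ is torsion. So it suffices to show that $\deg\mathcal N\ge\lambda/2$.

The kernel of $\phi_{\mathcal L}$ is étale, and we may assume it is constant. Translate a nonzero section of $\mathcal L\otimes\varphi^*\mathcal N$ by the elements of this kernel. This gives maps to $\varphi_*\mathcal L$ from line bundles of degree $-\deg\mathcal N$. Their images span the generic fibre, because the theta group acts irreducibly [Mu, §1]. Hence
$$\deg\varphi_*\mathcal L\ge-d\deg\mathcal N .$$

The relation $[2]^*\mathcal L\simeq\mathcal L^4$ shows that the intersection number $(\mathcal L^{g+1})$ is zero. Grothendieck–Riemann–Roch then gives $\deg\varphi_*\mathcal L=-d\lambda/2$, and the lemma follows. ∎

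### 4.2. The integrality theorem

**Theorem 4.2.1.** *Let $X$ be a curve of genus $g\ge2$ that is not definable over a finite field. Then $\Theta$ has no proportional decomposition. In particular, $\Theta$ is integral if $X$ is ordinary or if $\mathrm{NS}(J)\simeq\mathbf Z$.*

*Proof.* If $\Theta$ is not integral, it is a sum of two nonzero effective divisors. This decomposition is proportional when $\mathrm{NS}(J)\simeq\mathbf Z$, and also when $X$ is ordinary, by Proposition 1.4.1. So it suffices to prove the first assertion.

Suppose a proportional decomposition exists, and spread it out over a $k_0$-variety. The map from this variety to the moduli space is not constant, so we can restrict to a curve on which it is not constant. By stable reduction we obtain a non-isotrivial stable curve $\varphi:\mathcal X\to T$ over a smooth projective curve. Its generic fibre is smooth and has a proportional decomposition.

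By Propositions 3.1.1 and 3.2.2, the dual graph of every fibre is a tree. The Jacobian $\mathcal J$ is therefore an abelian scheme. Its Hodge degree $\lambda$ is positive, by Torelli's theorem and the ampleness of the Hodge line bundle on the moduli space of polarized abelian varieties [MB]. The Frobenius twist $\mathcal J_1$ has Hodge degree $p\lambda$.

The definition of $B$ gives
$$0^*\mathcal O(\Theta)=\det(R\varphi_*B)^{-1}=\det R^1\varphi_*\mathcal O_{\mathcal X}\otimes(\det R^1\varphi_*\mathcal O_{\mathcal X_1})^{-1},$$
which has degree $(p-1)\lambda$. By (R1), $\Theta$ is flat over $T$, so it is the sum of the closures of $D'$ and $D''$. These are relatively ample, with $d=(m')^g$ and $d=(m'')^g$. Both numbers are prime to $p$, since $m'+m''=p-1$. Applying Lemma 4.1.1 to each of them on $\mathcal J_1$ gives
$$(p-1)\lambda\ge\frac{p\lambda}2+\frac{p\lambda}2 ,$$
which contradicts $\lambda>0$. ∎

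**Corollary 4.2.2.** *For given $p$ and $g\ge2$, the divisor $\Theta$ is integral for all but finitely many isomorphism classes of ordinary curves of genus $g$.*

*Proof.* The ordinary points of $\mathcal M$ at which $\Theta$ is not geometrically integral form a constructible set. By the theorem it contains only closed points, so it is finite. ∎

### 4.3. Remaining questions

Three questions are left open.

1. Is the finite set in Corollary 4.2.2 empty?
2. Does Proposition 1.4.1 hold for non-ordinary curves? If so, Theorem 4.2.1 would give integrality for all but finitely many curves of each genus.
3. Is the codimension $g-1$ in Corollary 2.3.2 attained for some $g\ge3$?
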